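\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\fc}{\mathfrak{c}}
\DeclareMathOperator{\mean}{mean}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\title{Time-periodic advection-diffusion on moving hypersurfaces\\
by a direct contraction argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Elliott and Fritz on the existence and
uniqueness, in H\"older spaces, of time-periodic solutions of advection-diffusion
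equations on periodically moving hypersurfaces. A single energy estimate shows that
the period map is a contraction on functions of zero mass.
\end{abstract}

\section{Introduction}

A density $u$ that diffuses within a closed hypersurface $\Gamma(t)\subset\R^{n+1}$,
while the hypersurface moves with velocity $v$, obeys the equation
\begin{equation}\label{eq:moving}
  \Delta_{\Gamma(t)}u-u\,\nabla_{\Gamma(t)}\cdot v-\partial^\bullet u=f
  \quad\text{in}\quad \G_t:=\bigcup_{t\in(0,T)}\Gamma(t)\times\{t\}.
\end{equation}
Here $\partial^\bullet$ is the material derivative. For the derivation and for
applications we refer to \cite{DE}. Suppose that the hypersurface returns to its
initial position at time $T$. We look for solutions that return as well, so that
$u(\cdot,0)=u(\cdot,T)$. The mass $\int_{\Gamma(t)}u\,d\sigma(t)$ changes at the rate
$-\int_{\Gamma(t)}f\,d\sigma(t)$, so this requires
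\begin{equation}\label{eq:compatible}
  \int_0^T\!\!\int_{\Gamma(t)}f\,d\sigma(t)\,dt=0 .
\end{equation}
Elliott and Fritz \cite{EF} proved that under \eqref{eq:compatible} there is exactly
one periodic solution in $\Hs_{2+\alpha}(\G_t)$ for every initial mass. Their main
theorem is more general. It allows an arbitrary periodic Riemannian metric, and for
arbitrary $f$ it provides a solution that is periodic up to an additive constant. Our
purpose is to give a simpler proof of the theorem in this generality.

The difficulty is that the zero-order coefficient $\nabla_{\Gamma(t)}\cdot v$ has no
sign. The proof in \cite{EF}, which builds on Lieberman \cite{Li99}, passes through
three other periodic problems. It treats an equation with a sufficiently positive
coefficient by iteration, the heat equation by Fredholm theory and the strong maximum
principle, and the adjoint equation by time reversal. Duality and the Fredholm
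alternative then give the theorem. We know of no later proof, but several general
methods are close to the problem. The classical periodic-parabolic theory \cite{He}
combines the strong maximum principle with the spectral theory of compact positive
operators. The theorems of Doeblin and Harris, see \cite{HM,CM}, start from a lower
bound for positive solutions or a coupling condition, which has to be established
first. Entropy methods for drift-diffusion equations with time-dependent coefficients
on flat domains are developed in \cite{DKK,BDIK}.

We work with the given equation only. The proof takes two facts from textbooks: the
Schauder theorem for the initial value problem on a flat domain, which \cite{EF} also
uses, and Poincar\'e's inequality. Beyond these it needs no maximum principle, Harnack
inequality, compactness argument, Fredholm theory or adjoint problem. The idea is to
take a solution with $f=0$, zero mass and $\sup|u|=1$, and to test the equation with
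$\lambda u/(1+\lambda|u|)$ for large $\lambda$. The zero-order term then contributes
at most a multiple of $\log\lambda$, while the diffusion contributes at least a
multiple of $(\log\lambda)^2\|u\|_{L^2}^2$. So the sign of the coefficient does not
matter. It follows that the period map contracts a weighted sum of the H\"older norm
and the $L^1$-norm, and Banach's fixed point theorem finishes the proof.

The ingredients have their own history. The use of Poincar\'e's inequality for the
logarithm of a solution goes back to Nash \cite{Na} and Moser \cite{Mo}. Closest to
our estimate are the logarithmic estimates for non-coercive elliptic problems of
Droniou \cite{Dr} and of Droniou and V\'azquez \cite{DV}. Obtaining a contraction by
tuning the sum of a strong and a weak norm is the device of Hairer and Mattingly
\cite{HM}, in the form given by Ca\~nizo and Mischler \cite{CM}. From \cite{EF} we keep
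the reduction to a fixed hypersurface, the iteration on functions of mean zero, the
combination of a cut-off in time with interpolation, and the extension to a Neumann
problem. What we add is Lemma~\ref{lem:log} and the observation that it makes the
period map of \eqref{eq:moving} itself a contraction.

In the computations of Elliott and Venkataraman \cite{EV}, solutions of equal mass were
seen to approach one periodic solution. The contraction explains this and gives a
geometric rate, see Remark~\ref{rem:rate}.

Section~\ref{sec:prelim} fixes the notation and transfers the equation to a stationary
hypersurface. The results are stated in Section~\ref{sec:results}, in the order in
which they are needed, and proved in Section~\ref{sec:proofs}. The Appendix derives the
solvability of the initial value problem from the flat theory. No result of \cite{EF}
is assumed.

\section{Preliminaries}\label{sec:prelim}

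Throughout, $T>0$ and $\alpha\in(0,1)$ are fixed, and repeated indices are summed.

\subsection{Hypersurfaces and material derivative}\label{sec:surfaces}

We write $C^l_1$ for the class of $C^l$-maps with Lipschitz derivatives of order $l$.
Let $\M\subset\R^{n+1}$ be a closed, connected, orientable hypersurface of class
$C^3_1$ with unit normal $\nu$, and put $\G:=\M\times(0,T)$. A \emph{periodic motion}
is a $C^3_1$-map $X:\overline\G\to\R^{n+1}$ such that each $X(\cdot,t)$ is an
embedding and $X(\cdot,0)=X(\cdot,T)$. We set $\Gamma(t):=X(\M,t)$ and denote its
surface measure by $d\sigma(t)$. A function $u$ on $\G_t$ has the pull-back
$\tilde u(x,t):=u(X(x,t),t)$. The velocity $v$ and the material derivative
$\partial^\bullet u$ are the functions whose pull-backs are $X_t$ and $\tilde u_t$.

\subsection{H\"older spaces}

Let $|u|_{0,\G}$ be the supremum norm and $H_{\alpha,\G}(u)$ the H\"older seminorm of
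exponent $\alpha$ for the parabolic distance $\max\{|x-y|,|t-s|^{1/2}\}$. Let
$\langle u\rangle_{1+\alpha,\G}$ be the H\"older seminorm of exponent $(1+\alpha)/2$
in $t$ alone. The Banach spaces $\Hs_{k+\alpha}(\G)$, $k=0,1,2$, carry the usual norms
\begin{align*}
 |u|_{\alpha,\G}&:=|u|_{0,\G}+H_{\alpha,\G}(u),\\
 |u|_{1+\alpha,\G}&:=|u|_{0,\G}+\langle u\rangle_{1+\alpha,\G}
      +|\nabla_\M u|_{\alpha,\G},\\
 |u|_{2+\alpha,\G}&:=|u|_{0,\G}+|\nabla_\M u|_{0,\G}
      +\langle\nabla_\M u\rangle_{1+\alpha,\G}
      +|\nabla_\M^2u|_{\alpha,\G}+|u_t|_{\alpha,\G},
\end{align*}
where $\nabla_\M$ is the tangential gradient. Their elements extend continuously to
$\overline\G$. The time-independent elements form $\Hs_{k+\alpha}(\M)$, and
$|u(\cdot,t)|_{2+\alpha,\M}\le|u|_{2+\alpha,\G}$ for all $t\in[0,T]$. The same
definitions apply on flat domains. Finally, $u\in\Hs_{k+\alpha}(\G_t)$ means that
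$\tilde u\in\Hs_{k+\alpha}(\G)$.

We recall a standard interpolation inequality.

\begin{lemma}\label{lem:interpolation}
For every $\epsilon>0$ there is a constant $C(\epsilon)$ with
\[
 |u|_{\alpha,\G}\le\epsilon|u|_{2+\alpha,\G}+C(\epsilon)\|u\|_{L^2(\G)}
 \quad\text{for all }u\in\Hs_{2+\alpha}(\G).
\]
\end{lemma}

\begin{proof}
The function $u$ is Lipschitz for the parabolic distance, with a constant
$\Lambda\le C|u|_{2+\alpha,\G}$. Let $0<r\le1$. Every parabolic ball of radius $r$ in
$\G$ has measure at least $r^{n+2}/C$, so averaging over such balls gives
$|u|_{0,\G}\le\Lambda r+C(r)\|u\|_{L^2(\G)}$. Treating distances below and above $r$
separately gives $H_{\alpha,\G}(u)\le\Lambda r^{1-\alpha}+2r^{-\alpha}|u|_{0,\G}$.
Hence $|u|_{\alpha,\G}\le4\Lambda r^{1-\alpha}+C(r)\|u\|_{L^2(\G)}$, and we take $r$
small.
\end{proof}

\subsection{Reformulation on a stationary hypersurface}\label{sec:reformulation}

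Let $g(t)$, $t\in[0,T]$, be Riemannian metrics on $\M$, with Laplace--Beltrami
operators $\Delta_{g(t)}$ and volume measures $do(t)$. Let $G$ be the symmetric matrix
field that represents $g$ on tangent vectors and satisfies $G\nu=\nu$. We assume that
\begin{equation}\label{eq:H}\tag{H}
 g(0)=g(T),\qquad G\in\Hs_{1+\alpha}(\G),\qquad
 \fc:=\tfrac12\tr_g(g_t)\in\Hs_\alpha(\G).
\end{equation}
This is the setting of the main theorem of \cite{EF}, where the periodicity of $g$ is
a standing convention. We study the operator
\[
 Lu:=\Delta_{g(t)}u-\fc u-u_t .
\]

Equation \eqref{eq:moving} is a special case. Given a periodic motion, define
$g_{ij}:=\partial_iX\cdot\partial_jX$ in local coordinates. Then \eqref{eq:H} holds,
and
\[
 \fc=\tfrac12g^{ij}\partial_tg_{ij}=g^{ij}\,\partial_iX_t\cdot\partial_jX
\]
is the pull-back of $\nabla_{\Gamma(t)}\cdot v$. Being an isometry from $(\M,g(t))$
onto $\Gamma(t)$, the map $X(\cdot,t)$ identifies $\Delta_{g(t)}$ with
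$\Delta_{\Gamma(t)}$ and $do(t)$ with $d\sigma(t)$. So \eqref{eq:moving} is equivalent
to $L\tilde u=\tilde f$.

From now on $g$ is any family satisfying \eqref{eq:H}, and $C$ denotes constants that
depend only on $\M$, $g$, $T$ and $\alpha$. We write $do_0:=do(0)=do(T)$,
$|\M|:=\int_\M do_0$ and
\[
 \mean w:=\frac1{|\M|}\int_\M w\,do_0,\qquad
 \|w\|_1:=\int_\M|w|\,do_0,\qquad
 \|u\|^2:=\int_0^T\!\!\int_\M u^2\,do(t)\,dt .
\]
The gradient $\nabla u$ and its length are taken with respect to $g(t)$. The metrics
$g(t)$ are uniformly equivalent to the induced metric of $\M$. Therefore $\|\cdot\|$ is
equivalent to the norm of $L^2(\G)$, and Poincar\'e's inequality on the connected
hypersurface $\M$, see \cite{DE}, gives after integration in time
\begin{equation}\label{eq:poincare}
 \|h-\mean h\|\le C\|\nabla h\|\quad\text{for }h\in C^1(\overline\G).
\end{equation}
Here the mean is taken at each time separately.

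By Jacobi's formula, $\partial_t\,do(t)=\fc\,do(t)$. Together with Green's formula this
shows that every $u\in\Hs_{2+\alpha}(\G)$ satisfies
\begin{equation}\label{eq:mass}
 \frac{d}{dt}\int_\M u\,do(t)=\int_\M(u_t+\fc u)\,do(t)=-\int_\M Lu\,do(t).
\end{equation}
In the same way, if $Lu=0$ and $\Phi\in C^2(\R)$, then
\begin{equation}\label{eq:energy}
\begin{aligned}
 \frac{d}{dt}\int_\M\Phi(u)\,do(t)
 &=\int_\M\Big(\Phi'(u)(\Delta_{g(t)}u-\fc u)+\fc\,\Phi(u)\Big)\,do(t)\\
 &=-\int_\M\Phi''(u)|\nabla u|^2\,do(t)
   -\int_\M\fc\,\big(u\Phi'(u)-\Phi(u)\big)\,do(t).
\end{aligned}
\end{equation}

\section{Periodic solutions: Results}\label{sec:results}

We begin with the classical result on the initial value problem. Its proof is in the
Appendix.

\begin{theorem}\label{thm:ivp}
For $f\in\Hs_\alpha(\G)$ and $w\in\Hs_{2+\alpha}(\M)$ there is exactly one
$u\in\Hs_{2+\alpha}(\G)$ with $Lu=f$ and $u(\cdot,0)=w$. It satisfies
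\begin{equation}\label{eq:schauder}
 |u|_{2+\alpha,\G}\le C\big(|f|_{\alpha,\G}+|w|_{2+\alpha,\M}\big).
\end{equation}
\end{theorem}

Denote the solution for $f=0$ by $Sw$, and define the period map by
$Pw:=(Sw)(\cdot,T)$. If $w$ lies in the Banach space
\[
 \B:=\{w\in\Hs_{2+\alpha}(\M):\ \mean w=0\},
\]
then $Sw$ has zero mass at all times, by \eqref{eq:mass}. In particular, $P$ is a
linear map from $\B$ to $\B$. The key estimate says that such a solution is small in
$L^2$ unless it loses $L^1$-norm during the period.

\begin{lemma}\label{lem:log}
For every $\epsilon>0$ there is a constant $C(\epsilon)>0$ with
\[
 \|Sw\|\le\epsilon\,|Sw|_{0,\G}+C(\epsilon)\big(\|w\|_1-\|Pw\|_1\big)
 \quad\text{for all }w\in\B .
\]
\end{lemma}

Parabolic smoothing turns this estimate into a contraction property.

\begin{proposition}\label{prop:contraction}
There are $K>0$ and $\theta\in(0,1)$ such that the equivalent norm
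$\|w\|_*:=|w|_{2+\alpha,\M}+K\|w\|_1$ on $\B$ satisfies
\[
 \|Pw\|_*\le\theta\|w\|_*\quad\text{for all }w\in\B .
\]
\end{proposition}

The main theorem of \cite{EF} is then a consequence of Banach's fixed point theorem.

\begin{theorem}[Elliott and Fritz]\label{thm:main}
Let $\M$ be as in Section~\ref{sec:surfaces} and let $g$ satisfy \eqref{eq:H}. For every
$f\in\Hs_\alpha(\G)$ and $c\in\R$ there is exactly one $u\in\Hs_{2+\alpha}(\G)$ with
\begin{align}
 &\Delta_{g(t)}u-\tfrac12\tr_g(g_t)\,u-u_t=f\quad\text{in }\G,
   \qquad \mean u(\cdot,0)=c,\label{eq:problem}\\
 &u(\cdot,0)=u(\cdot,T)-\big(\mean u(\cdot,T)-c\big)\quad\text{on }\M.
   \label{eq:relaxed}
\end{align}
If $\int_0^T\!\int_\M f\,do(t)\,dt=0$, the same holds with \eqref{eq:relaxed} replaced
by $u(\cdot,0)=u(\cdot,T)$.
\end{theorem}

On a moving hypersurface the result takes the following form.

\begin{theorem}[Elliott and Fritz]\label{thm:moving}
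Let $\Gamma(t)$ be given by a periodic motion as in Section~\ref{sec:surfaces}. Let
$c\in\R$ and let $f\in\Hs_\alpha(\G_t)$ satisfy \eqref{eq:compatible}. Then
\eqref{eq:moving} has exactly one solution $u\in\Hs_{2+\alpha}(\G_t)$ with
\[
 \frac1{|\Gamma(0)|}\int_{\Gamma(0)}u(\cdot,0)\,d\sigma(0)=c
 \qquad\text{and}\qquad u(\cdot,0)=u(\cdot,T)\quad\text{on }\Gamma(0).
\]
\end{theorem}

\section{Periodic solutions: Proofs}\label{sec:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:log}]
Put $u:=Sw$ and $D:=\|w\|_1-\|Pw\|_1$. The case $w=0$ is trivial, so by homogeneity we
may assume that $|u|_{0,\G}=1$. We use the functions
\[
 \psi(s):=\sgn(s)\log(1+|s|),\qquad \Phi(s):=|s|-|\psi(s)|.
\]
Then $\psi\in C^1(\R)$, $\Phi\in C^2(\R)$, and
\[
 \Phi'(s)=\frac{s}{1+|s|},\qquad \Phi''=(\psi')^2,\qquad
 s\Phi'(s)-\Phi(s)=|\psi(s)|-\frac{|s|}{1+|s|}\in\big[0,|\psi(s)|\big].
\]
For $\lambda>0$ let $h:=\psi(\lambda u)$ and $\ell:=\log(1+\lambda)$, so that
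$|h|\le\ell$. We bound $\|\nabla h\|$ from above and from below, with constants $C$
that depend neither on $w$ nor on $\lambda$.

\emph{Step i)} Apply \eqref{eq:energy} to the solution $\lambda u$ and integrate over
$(0,T)$. Since $do(T)=do_0$, we obtain
\[
 \|\nabla h\|^2\le\int_\M\big(\Phi(\lambda w)-\Phi(\lambda Pw)\big)\,do_0
   +\ell\int_0^T\!\!\int_\M|\fc|\,do(t)\,dt .
\]
Now $\Phi(\lambda w)\le\lambda|w|$ and $\Phi(\lambda Pw)\ge\lambda|Pw|-\ell$. Hence
\begin{equation}\label{eq:upper}
 \|\nabla h\|^2\le\lambda D+C\ell .
\end{equation}
Dividing by $\lambda$ and letting $\lambda\to\infty$ shows in passing that $D\ge0$.

\emph{Step ii)} As $|u|\le1$, the concavity of the logarithm gives
$\log(1+\lambda|u|)\ge\ell|u|$, and so $uh\ge\ell u^2$. Since $u$ has zero mass at all
times, we may subtract any function of $t$ from $h$ in the integral of $uh$. By
\eqref{eq:poincare},
\begin{equation}\label{eq:lower}
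 \ell\|u\|^2\le\int_0^T\!\!\int_\M u\,(h-\mean h)\,do(t)\,dt
 \le C\|u\|\,\|\nabla h\| .
\end{equation}

We combine \eqref{eq:lower} and \eqref{eq:upper} by means of the elementary inequality
$\|\nabla h\|\le\ell^{1/2}+\ell^{-1/2}\|\nabla h\|^2$. The result is
\[
 \|u\|\le C\ell^{-1}\|\nabla h\|\le C\ell^{-1/2}+C\lambda\ell^{-3/2}D .
\]
It remains to fix $\lambda$ so large that $C\ell^{-1/2}\le\epsilon$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:contraction}]
Let $w\in\B$ and $u:=Sw$. The function $tu$ vanishes at $t=0$ and satisfies
$L(tu)=-u$. Applying \eqref{eq:schauder} to $tu$ and to $u$, we find
\[
 |Pw|_{2+\alpha,\M}\le T^{-1}|tu|_{2+\alpha,\G}\le C|u|_{\alpha,\G},
 \qquad |u|_{0,\G}\le|u|_{2+\alpha,\G}\le C|w|_{2+\alpha,\M}.
\]
We use first Lemma~\ref{lem:interpolation} and then Lemma~\ref{lem:log}, each with a
sufficiently small $\epsilon$. This gives constants $C_1,K>0$, independent of $w$, with
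\[
 |Pw|_{2+\alpha,\M}\le\tfrac14|w|_{2+\alpha,\M}+C_1\|u\|
 \le\tfrac12|w|_{2+\alpha,\M}+K\big(\|w\|_1-\|Pw\|_1\big).
\]
In other words, $\|Pw\|_*\le\|w\|_*-\frac12|w|_{2+\alpha,\M}$. Since
$|w|_{2+\alpha,\M}\le\|w\|_*\le(1+K|\M|)\,|w|_{2+\alpha,\M}$, the claim holds with
$\theta:=1-\frac12(1+K|\M|)^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $z\in\Hs_{2+\alpha}(\G)$ solve $Lz=f$ with $z(\cdot,0)=c$. By
Theorem~\ref{thm:ivp}, the solutions of \eqref{eq:problem} in $\Hs_{2+\alpha}(\G)$ are
exactly the functions $u=z+Sw$ with $w\in\B$. As $\mean Pw=0$, condition
\eqref{eq:relaxed} becomes
\[
 w=Pw+b,\qquad\text{where}\quad b:=z(\cdot,T)-\mean z(\cdot,T)\in\B .
\]
By Proposition~\ref{prop:contraction}, the map $w\mapsto Pw+b$ is a contraction of the
Banach space $(\B,\|\cdot\|_*)$. It therefore has exactly one fixed point, which proves
the first statement.

If $\int_0^T\!\int_\M f\,do(t)\,dt=0$, then \eqref{eq:mass} shows that
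$\mean u(\cdot,T)=c$ for every solution of \eqref{eq:problem}. In this case
\eqref{eq:relaxed} is equivalent to $u(\cdot,0)=u(\cdot,T)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:moving}]
By Section~\ref{sec:reformulation}, this is the second statement of
Theorem~\ref{thm:main} for the metric $g_{ij}=\partial_iX\cdot\partial_jX$ and the
right-hand side $\tilde f$.
\end{proof}

\begin{remark}\label{rem:rate}
Let $u$ be the periodic solution in the second statement of Theorem~\ref{thm:main}.
Let $u^0\in\Hs_{2+\alpha}(\G)$ be any solution of \eqref{eq:problem}, and continue it
period by period through $Lu^{k+1}=f$, $u^{k+1}(\cdot,0)=u^k(\cdot,T)$. Then
$u^k-u=SP^kw$ with $w:=(u^0-u)(\cdot,0)\in\B$, and therefore
$|u^k-u|_{2+\alpha,\G}\le C\theta^k|w|_{2+\alpha,\M}$.
\end{remark}

\section{Appendix}

We deduce Theorem~\ref{thm:ivp} from the Schauder theorem for the Neumann problem, see
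\cite[Chapter~IV, Theorem~5.3]{LSU} or \cite[Theorem~5.18]{Li96}, which we use in the
following form.

\begin{quote}
Let $\Omega\subset\R^{n+1}$ be a bounded domain with boundary of class $C^{2+\alpha}$,
and let $Q:=\Omega\times(0,T)$. Let
$\hat L=a_{ij}\partial_i\partial_j+b_i\partial_i+b_0-\partial_t$ be uniformly
parabolic, with coefficients in $\Hs_\alpha(Q)$. Let $F\in\Hs_\alpha(Q)$, and let
$W\in\Hs_{2+\alpha}(\Omega)$ have zero normal derivative on $\partial\Omega$. Then
exactly one $U\in\Hs_{2+\alpha}(Q)$ satisfies $\hat LU=F$ and $U(\cdot,0)=W$ and has
zero normal derivative on $\partial\Omega\times(0,T)$. Moreover,
$|U|_{2+\alpha,Q}\le C(|F|_{\alpha,Q}+|W|_{2+\alpha,\Omega})$ with $C$ independent of
$F$ and $W$.
\end{quote}

The idea of thickening $\M$ and averaging across the layer is taken from the Appendix
of \cite{EF}. We carry it out in product coordinates, where the extended operator need
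not be computed.

\begin{proof}[Proof of Theorem~\ref{thm:ivp}]
For small $\delta>0$ the map $\Psi(x,s):=x+s\nu(x)$ is a $C^2_1$-diffeomorphism from
$\M\times[-\delta,\delta]$ onto the closure of a domain $\Omega$. The boundary
$\partial\Omega$ is of class $C^2_1$, and $\partial_s\Psi=\nu$ is a unit normal to it.
By \eqref{eq:H}, the operator $L+\partial_s^2$ on $\M\times(-\delta,\delta)\times(0,T)$
is uniformly parabolic, and in local coordinates its coefficients are of class
$\Hs_\alpha$. The change of variables $\Psi$ involves only the first and second
derivatives of $\Psi$ and $\Psi^{-1}$, which are Lipschitz and independent of $t$. By
the chain rule it preserves $\Hs_\alpha$ and $\Hs_{2+\alpha}$, with equivalent norms,
and turns $L+\partial_s^2$ into an operator $\hat L$ as above.

Regard $f$ and $w$ as functions that do not depend on $s$. Then $w_s=0$, so the problem
\[
 LU+U_{ss}=f,\qquad U_s=0\ \text{ for }s=\pm\delta,\qquad U=w\ \text{ for }t=0
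\]
has exactly one solution $U$ of class $\Hs_{2+\alpha}$, and its norm is at most
$C(|f|_{\alpha,\G}+|w|_{2+\alpha,\M})$. The boundary condition gives
$\int_{-\delta}^\delta U_{ss}\,ds=0$. Hence
$u:=\frac1{2\delta}\int_{-\delta}^\delta U\,ds$ satisfies $Lu=f$, $u(\cdot,0)=w$ and
\eqref{eq:schauder}. Conversely, any solution in $\Hs_{2+\alpha}(\G)$, regarded as
independent of $s$, solves the extended problem and so equals $U$. This proves
uniqueness.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BDIK}
J.-P. Bartier, J. Dolbeault, R. Illner and M. Kowalczyk,
\emph{A qualitative study of linear drift-diffusion equations with time-dependent or
degenerate coefficients}, Math. Models Methods Appl. Sci. 17 (2007), 327--362.

\bibitem{CM}
J.~A. Ca\~nizo and S. Mischler,
\emph{Harris-type results on geometric and subgeometric convergence to equilibrium for
stochastic semigroups}, J. Funct. Anal. 284 (2023), 109830; arXiv:2110.09650.

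\bibitem{DKK}
J. Dolbeault, D. Kinderlehrer and M. Kowalczyk,
\emph{Remarks about the flashing rachet}, in Partial Differential Equations and Inverse
Problems, Contemp. Math. 362, Amer. Math. Soc., 2004, 167--175.

\bibitem{Dr}
J. Droniou, \emph{Non-coercive linear elliptic problems},
Potential Anal. 17 (2002), 181--203.

\bibitem{DV}
J. Droniou and J.-L. V\'azquez,
\emph{Noncoercive convection-diffusion elliptic problems with Neumann boundary
conditions}, Calc. Var. Partial Differential Equations 34 (2009), 413--434.

\bibitem{DE}
G. Dziuk and C.~M. Elliott, \emph{Finite element methods for surface PDEs},
Acta Numer. 22 (2013), 289--396.

\bibitem{EF}
C.~M. Elliott and H. Fritz,
\emph{Time-periodic solutions of advection-diffusion equations on moving
hypersurfaces}, SIAM J. Math. Anal. 47 (2015), 1693--1702; arXiv:1407.2786.
Our comparisons refer to the arXiv version.

\bibitem{EV}
C.~M. Elliott and C. Venkataraman,
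\emph{Error analysis for an ALE evolving surface finite element method},
Numer. Methods Partial Differential Equations 31 (2015), 459--499; arXiv:1403.1402.

\bibitem{HM}
M. Hairer and J.~C. Mattingly,
\emph{Yet another look at Harris' ergodic theorem for Markov chains}, in Seminar on
Stochastic Analysis, Random Fields and Applications VI, Progr. Probab. 63,
Birkh\"auser, 2011, 109--117.

\bibitem{He}
P. Hess, \emph{Periodic-Parabolic Boundary Value Problems and Positivity},
Pitman Res. Notes Math. Ser. 247, Longman, 1991.

\bibitem{LSU}
O.~A. Ladyzhenskaya, V.~A. Solonnikov and N.~N. Ural'tseva,
\emph{Linear and Quasi-linear Equations of Parabolic Type},
Transl. Math. Monogr. 23, Amer. Math. Soc., 1968.

\bibitem{Li96}
G.~M. Lieberman, \emph{Second Order Parabolic Differential Equations},
World Scientific, 1996.

\bibitem{Li99}
G.~M. Lieberman,
\emph{Time-periodic solutions of linear parabolic differential equations},
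Comm. Partial Differential Equations 24 (1999), 631--663.

\bibitem{Mo}
J. Moser, \emph{A Harnack inequality for parabolic differential equations},
Comm. Pure Appl. Math. 17 (1964), 101--134.

\bibitem{Na}
J. Nash, \emph{Continuity of solutions of parabolic and elliptic equations},
Amer. J. Math. 80 (1958), 931--954.

\end{thebibliography}

\end{document}
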